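\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the limit theorems for the maximal displacement of
critical branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Hong showed that the maximum $M_n$ in generation $n$ of a critical
branching random walk in random environment, conditioned on survival and
divided by $\sqrt{\sigma}n^{3/4}$, converges in law to a functional of the
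Brownian meander. They also showed that the all-time maximum has a tail of
order $x^{-2/3}$. We give short proofs of both theorems under the same
assumptions. The method is to locate $M_n$, up to an error of smaller order,
at an explicit point determined by the convex minorant of the associated
random walk. This takes a first moment, a second moment and Gaussian
concentration. Neither path large deviations nor reduced processes are needed.
\end{abstract}

\section{Introduction}\label{sec1}

The position of the rightmost particle is a classical subject in the theory of
branching random walks. In the supercritical case its linear speed was found
by Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big}, and its
limit law after centering by A\"{\i}d\'ekon \cite{Aid}. A critical system
becomes extinct, so one either conditions on survival or looks at the maximum
over all generations. Following work of Kesten \cite{Kes}, Lalley and Shao
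\cite{LS} proved under moment conditions that the conditioned maximum in
generation $n$ has order $n^{1/2}$, and that the all-time maximum has a tail
of order $x^{-2}$.

When the reproduction law is drawn afresh in each generation, one obtains a
branching random walk in random environment. For the supercritical case we
refer to Mallein and Mi\l o\'s \cite{MM}. In the critical case, Fu and Hong
\cite{FH} discovered that the two orders above become $n^{3/4}$ and
$x^{-2/3}$. The purpose of this article is to prove their theorems more
simply.

We use the model and notation of \cite{FH}. For a probability measure $F$ on
$\{0,1,2,\dots\}$ and a positive integer $a$, write
\[
\overline F:=\sum_{j\ge0}jF[j],\qquad
\tilde F:=\frac1{\overline F^2}\sum_{j\ge0}j(j-1)F[j],\qquad
\varkappa(F,a):=\frac1{\overline F^2}\sum_{j\ge a}j^2F[j].
\]
The environment $\xi=(F_1,F_2,\dots)$ consists of independent copies of a
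random measure $F$. Given $\xi$, the system evolves as follows.
\begin{itemize}
\item Generation $0$ is a single particle at the origin.
\item The particles of generation $k-1$ have independent numbers of children,
with law $F_k$.
\item Given the resulting tree $\T$, the displacements $\Delta(u)$ of the
particles $u$ from their parents are independent, with law $\mu$.
\end{itemize}
Let $P_\xi$ be the quenched law and $\P$ the annealed law. A particle $u$ has
generation $|u|$, position $V(u)$ and ancestral line $u_0,u_1,\dots,u_{|u|}=u$.
With $\max\emptyset=-\infty$, put
\[
Z_n:=\#\{u\in\T:|u|=n\},\qquad M_n:=\max_{|u|=n}V(u),\qquad
M:=\sup_{n\ge0}M_n.
\]
The associated random walk is $S_0:=0$, $S_k:=\sum_{i\le k}\log\overline F_i$.
Thus $E_\xi Z_k=e^{S_k}$.

\begin{assumption}\label{A1}
(1) The variable $X:=\log\overline F$ has mean $0$ and variance
$\sigma^2\in(0,\infty)$, and $\E[(\log^+\varkappa(F,a))^{2+\delta}]<\infty$
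for some positive integer $a$ and some $\delta>0$.

(2) $\mu=\mathcal N(0,1)$.
\end{assumption}

Decreasing $\delta$ if necessary, we take $\delta\le1$. For an absolutely
continuous $g$ on $[0,1]$ with $g(0)=0$, and a continuous $f\ge0$ on $[0,1]$,
define
\[
J_g(r):=\frac12\int_0^r g'(t)^2\,\d t,\qquad
A(f):=\sup\{g(1):J_g(r)\le f(r)\text{ for all }r\in[0,1]\}.
\]
Let $W^+$ be a standard Brownian meander, and let
$\Lambda_r:=\min_{r\le t\le1}W_t^+$ and $A_\Lambda:=A(\Lambda)$.

\begin{theorem}[Fu and Hong \cite{FH}]\label{T1}
Under Assumption \ref{A1}, the variable $A_\Lambda$ is non-degenerate, and
\[
\mathcal L\left(\frac{M_n}{\sqrt\sigma\,n^{3/4}}\,\Big|\,Z_n>0\right)
\Longrightarrow\mathcal L(A_\Lambda)\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{theorem}[Fu and Hong \cite{FH}]\label{T2}
Under Assumption \ref{A1},
\[
0<\liminf_{x\to\infty}x^{2/3}\P(M>x)\le
\limsup_{x\to\infty}x^{2/3}\P(M>x)<\infty.
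\]
\end{theorem}

The proof in \cite{FH} works with the reduced process, formed by the particles
that have descendants in generation $n$. It establishes a sample path
deviation principle by a spine decomposition, and combines it with a joint
functional limit theorem for the reduced process. It also needs theorems of
Vatutin and of Afanasyev under weaker hypotheses than the published ones; see
\cite[Sections 3 and 4.2]{FH}.

Three observations replace these steps. First, conditioning on $\{Z_n>0\}$
multiplies probabilities by at most $O(\sqrt n)$. Hence estimates for the
original, unconditioned tree suffice, provided their errors are small enough.
Second, the best trajectory is explicit for each fixed $n$, and one
exponential tilt along it gives both bounds on $M_n$. Third, given the tree,
$M_n$ is a Gaussian maximum with fluctuations $O(\sqrt n)$, far below
$n^{3/4}$. Hence it is enough to reach the target with probability
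$e^{-o(\sqrt n)}$, which a crude second moment provides. Besides textbook
facts, we quote only the basic results of Afanasyev, Geiger, Kersting and
Vatutin \cite{AGKV} on $Z_n$ and $S_n$. These involve no spatial motion, and
\cite{FH} rests on the same work.

The article is organized as follows. Section \ref{sec2} locates $M_n$ in a
fixed environment satisfying three inequalities. Section \ref{sec3} shows that
these inequalities typically hold given survival. Theorems \ref{T1} and
\ref{T2} are deduced in Section \ref{sec4}.

\section{Time-inhomogeneous Branching Random Walk}\label{sec2}

The ingredients of this section have well-known precedents. Convex hulls
determine the maximum in Derrida's generalized random energy model; see Bovier
and Kurkova \cite{BK}. For branching random walks in smoothly varying
supercritical environments, Mallein \cite[Proposition 1.1]{Mal} characterized
the optimal trajectory. Property \eqref{contact} below is the discrete form of
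his conditions, and the summation by parts that exploits it is familiar from
that setting. Truncated second moments go back to Bramson \cite{Bra}. The
device of improving a weak second moment bound by concentration was used by
Frieze \cite{Fri} for random graphs, and is standard for spin glasses. Here we
combine these ideas into a bound for fixed $n$ that requires neither
smoothness nor supercriticality.

\subsection{Model and Assumptions}\label{sec2.1}

Throughout Section \ref{sec2}, the environment $\xi$, an integer $n\ge1$ and a
number $y>0$ are fixed. The number $y$ measures the error we tolerate on the
logarithmic scale.

\begin{assumption}\label{A2}
We have $e^y\ge16(1+a)n$, and
\[
\text{(i) }\min_{k\le n}S_k>-y,\qquad
\text{(ii) }S_n+y\le y^2/8,\qquad
\text{(iii) }\max_{1\le k\le n}\varkappa(F_k,a)\le e^y.
\]
\end{assumption}

Put $s_0:=0$ and $s_k:=S_k+y>0$ for $1\le k\le n$. Let $(I_k)_{0\le k\le n}$
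be the greatest convex minorant of the sequence $(s_k)_{0\le k\le n}$. It
agrees with $s$ at $0$, at $n$, and wherever its slope changes. Its first
slope is $\min_{1\le k\le n}s_k/k>0$. We may therefore define
\[
\lambda_k:=\sqrt{2(I_k-I_{k-1})}\quad(1\le k\le n),\qquad
m_n:=\sum_{k=1}^n\lambda_k.
\]
Then $I_k=\frac12\sum_{i\le k}\lambda_i^2\le s_k$. With
$\lambda_{n+1}:=\infty$, we have
\begin{equation}\label{contact}
0<\lambda_1\le\dots\le\lambda_n,\qquad\text{and}\qquad
I_k=s_k\ \text{ whenever }\lambda_k<\lambda_{k+1}.
\end{equation}

\begin{theorem}\label{T3}
Under Assumption \ref{A2},
\begin{gather}
P_\xi(M_n>m_n)\le ne^{-y},\label{upper}\\
P_\xi\big(M_n<m_n-8\sqrt{ny},\ Z_n\ge e^{S_n-y}\big)\le2e^{-y}.\label{lower}
\end{gather}
\end{theorem}

We first relate $m_n$ to the functional $A$, and then prove the two bounds.

\subsection{The Optimization Problem}

\begin{lemma}\label{L1}
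Suppose that the real numbers $x_1,\dots,x_n$ satisfy
$d_k:=\sum_{i\le k}\lambda_i(x_i-\lambda_i)\le s_k-I_k$ for $1\le k\le n$.
Then $x_1+\dots+x_n\le m_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
With $d_0=0$, summation by parts gives
\[
\sum_{k=1}^n(x_k-\lambda_k)=\sum_{k=1}^n\frac{d_k-d_{k-1}}{\lambda_k}
=\sum_{k=1}^n\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big)d_k.
\]
By \eqref{contact}, each coefficient is non-negative, and when it is positive
we have $d_k\le s_k-I_k=0$.
\end{proof}

Write $b_n:=\sqrt\sigma\,n^{3/4}$. Let $f_n$ be the function on $[0,1]$ that
interpolates linearly between the values $f_n(k/n)=s_k/(\sigma\sqrt n)$,
$0\le k\le n$.

\begin{lemma}\label{L2}
{\rm(1)} $m_n=b_nA(f_n)$.

{\rm(2)} $|A(f)-A(h)|\le\sqrt{2\|f-h\|_\infty}$ for all continuous $f,h\ge0$
on $[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L2}]
(1) Suppose that $J_g\le f_n$, and set
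$x_i:=b_n\big(g(\frac in)-g(\frac{i-1}n)\big)$. Since $b_n^2/n=\sigma\sqrt n$,
the Cauchy--Schwarz inequality gives
$\frac12\sum_{i\le k}x_i^2\le\sigma\sqrt n\,J_g(k/n)\le s_k$. As
$\lambda_i(x_i-\lambda_i)\le\frac12(x_i^2-\lambda_i^2)$, Lemma \ref{L1}
applies and gives $b_ng(1)\le m_n$. Equality holds for the piecewise linear
$g$ with increments $\lambda_i/b_n$. For this $g$, the function $J_g$
interpolates linearly between the values $I_k/(\sigma\sqrt n)$, so indeed
$J_g\le f_n$.

(2) Let $\epsilon:=\|f-h\|_\infty$ and suppose that $J_g\le h$. Let $t$ be the
largest point of $[0,1]$ with $J_g(t)\le\epsilon$, and put
$\hat g(r):=g(r\vee t)-g(t)$. Then $J_{\hat g}=(J_g-\epsilon)\vee0\le f$, and
$|g(t)|\le\sqrt{2\epsilon}$ by Cauchy--Schwarz. Hence
$g(1)\le A(f)+\sqrt{2\epsilon}$. Take the supremum over $g$, and then exchange
$f$ and $h$.
\end{proof}

\subsection{Upper Bound}

Let $P_\T$ and $E_\T$ denote probability and expectation given $\xi$ and the
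tree $\T$, so that only the displacements are random. For $|u|=k\le n$, set
\[
D(u):=\sum_{i=1}^k\lambda_i(\Delta(u_i)-\lambda_i),\qquad
R(u):=e^{D(u)+I_k}=\prod_{i=1}^ke^{\lambda_i\Delta(u_i)-\lambda_i^2/2}.
\]
Under $P_\T$, the factors of $R(u)$ are independent and have mean one.

\begin{proof}[Proof of \eqref{upper}]
By Markov's inequality,
\[
P_\xi\big(R(u)>e^{s_{|u|}}\text{ for some $u$ with }1\le|u|\le n\big)
\le\sum_{k=1}^ne^{-s_k}E_\xi Z_k=ne^{-y}.
\]
Outside this event, each $u$ in generation $n$ satisfies $D(u_k)\le s_k-I_k$
for $1\le k\le n$. Lemma \ref{L1} with $x_i=\Delta(u_i)$ then gives
$V(u)\le m_n$.
\end{proof}

\subsection{Lower Bound}

Let $u\wedge v$ be the most recent common ancestor of $u$ and $v$. Apart from
$Z_n$, the only feature of the tree that we need is
\[
\Sigma:=\sum_{|u|=|v|=n}e^{I_{|u\wedge v|}},
\]
where the sum is over ordered pairs, including those with $u=v$.

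\begin{lemma}\label{L3}
If $Z_n>0$, then $P_\T(M_n\ge m_n)\ge Z_n^2/(16e^y\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L3}]
For $|u|=n$, let $G_u:=\{V(u)\ge m_n,\ \max_{k\le n}D(u_k)\le y\}$. Put
\[
N:=\sum_{|u|=n}R(u)\one_{G_u}.
\]
Under the probability with density $R(u)$ with respect to $P_\T$, the
variables $\Delta(u_i)-\lambda_i$ are independent standard normals. Under this
law, $\{V(u)\ge m_n\}$ has probability $1/2$. By Kolmogorov's inequality and
(ii), $\{\max_kD(u_k)>y\}$ has probability at most
$2I_n/y^2=2(S_n+y)/y^2\le1/4$. Therefore $E_\T N\ge Z_n/4$.

Now let $|u|=|v|=n$ and $|u\wedge v|=k$. Dropping $\one_{G_v}$ and integrating
out the steps of $v$ after generation $k$, we get
\[
E_\T\big[R(u)\one_{G_u}R(v)\one_{G_v}\big]
\le E_\T\big[R(u)\one_{G_u}R(u_k)\big]\le e^{y+I_k},
\]
because $R(u_k)\le e^{y+I_k}$ on $G_u$. Thus $E_\T N^2\le e^y\Sigma$. The
lemma follows from
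$P_\T(M_n\ge m_n)\ge P_\T(N>0)\ge(E_\T N)^2/E_\T N^2$.
\end{proof}

\begin{lemma}\label{L4}
$E_\xi\Sigma\le e^{2S_n+3y}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L4}]
The pairs with $u=v$ contribute $e^{S_n+I_n}=e^{2S_n+y}$. For $1\le k\le n$, a
pair with $|u\wedge v|=k-1$ is specified by a particle of generation $k-1$, an
ordered pair of its distinct children, and a descendant of each child in
generation $n$. The mean number of such pairs is
\[
e^{S_{k-1}}\cdot\overline F_k^2\tilde F_k\cdot e^{2(S_n-S_k)}
=e^{2S_n-S_{k-1}}\tilde F_k
\le e^{2S_n}\big(e^{y-S_{k-1}}+ae^{-S_k}\big).
\]
Here we used (iii) and $\tilde F_k\le\varkappa(F_k,a)+a/\overline F_k$, which
holds because $j(j-1)\le aj$ for $j<a$. Each of these pairs has weight
$e^{I_{k-1}}$, and both $I_{k-1}\le S_{k-1}+y$ and $I_{k-1}\le I_k\le S_k+y$.
Consequently
\[
E_\xi\Sigma\le e^{2S_n+y}\big(1+n(e^y+a)\big)\le e^{2S_n+3y},
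\]
since $e^y\ge16(1+a)n$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
If $Z_n>0$, then under $P_\T$ the variable $M_n$ is the maximum of a centered
Gaussian vector whose coordinates have variance $n$. The Gaussian
concentration inequality \cite[Theorem 5.8]{BLM} states that such a maximum
satisfies, for $r>0$ and either choice of sign,
\begin{equation}\label{conc}
P_\T\big(\pm(M_n-E_\T M_n)\ge r\big)\le e^{-r^2/(2n)}.
\end{equation}
The right side equals $e^{-8y}$ at $r=4\sqrt{ny}$.

By Lemma \ref{L4}, $P_\xi(\Sigma>e^{2S_n+4y})\le e^{-y}$. Consider a tree with
$\Sigma\le e^{2S_n+4y}$ and $Z_n\ge e^{S_n-y}$. Lemma \ref{L3} gives
\[
P_\T(M_n\ge m_n)\ge e^{-7y}/16\ge e^{-8y}.
\]
The upper tail in \eqref{conc} then forces $E_\T M_n\ge m_n-4\sqrt{ny}$, and
the lower tail gives $P_\T(M_n<m_n-8\sqrt{ny})\le e^{-8y}$. So the probability
in \eqref{lower} is at most $e^{-y}+e^{-8y}$. This completes the proof of
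Theorem \ref{T3}.
\end{proof}

\section{Critical branching processes in random environment}\label{sec3}

The environment is random from now on. Write $\P_n:=\P(\,\cdot\mid Z_n>0)$ and
$L_n:=\min_{0\le k\le n}S_k$. Since $P_\xi(Z_n>0)\le E_\xi Z_k$ for every
$k\le n$, we have
\begin{equation}\label{surv}
P_\xi(Z_n>0)\le e^{L_n}.
\end{equation}
We recall the following results.

\begin{theorem}[Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV}]\label{T4}
Under Assumption \ref{A1}, there are constants $K,c\in(0,\infty)$ such that:
\begin{enumerate}
\item[\rm(1)] $\sqrt n\,\P(Z_n>0)\to K$;
\item[\rm(2)] under $\P_n$, the variable $Z_ne^{-S_n}$ converges in law to a
variable with values in $(0,\infty)$;
\item[\rm(3)] under $\P_n$, the process
$(S_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{0\le t\le1}$ converges in law to
$W^+$ in $D([0,1])$;
\item[\rm(4)] $\P(L_n\ge-x)\le c(1+x)/\sqrt n$ for all $x\ge0$ and $n\ge1$.
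\end{enumerate}
\end{theorem}

\begin{remark}
These are the finite variance cases of Corollary 1.2, Theorem 1.3, Theorem 1.5
and Lemma 2.1 of \cite{AGKV}, whose Assumptions B1 and B2 hold here with
$\alpha=2$. The random walk estimate (4) is due to Kozlov \cite{Koz}, and we
use it only for Theorem \ref{T2}.
\end{remark}

We choose
\[
y=y_n:=n^{1/(2+\delta)},\qquad\text{so that}\qquad
y\ge n^{1/3}\quad\text{and}\quad y=o(\sqrt n).
\]
Let $H_n$ be the event that the environment satisfies Assumption \ref{A2} for
this $n$ and $y$.

\begin{lemma}\label{L5}
$\P_n\big(H_n\cap\{Z_n\ge e^{S_n-y}\}\big)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L5}]
The condition $e^y\ge16(1+a)n$ holds for large $n$, and
$\P_n(Z_n\ge e^{S_n-y})\to1$ by Theorem \ref{T4}(2). By \eqref{surv} and
Theorem \ref{T4}(1), condition (i) fails with $\P_n$-probability
$O(\sqrt n\,e^{-y})$. Condition (ii) holds with $\P_n$-probability tending to
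one, because $S_n/\sqrt n$ is tight by Theorem \ref{T4}(3), while
$y^2\ge n^{2/3}$.

For (iii), the moment assumption gives
$\P(\varkappa(F,a)>e^y)=o(y^{-2-\delta})=o(1/n)$. For $k\le n$, the event
$\{Z_n>0\}$ is contained in $\{Z_{k-1}>0\}$, which is independent of $F_k$.
Hence
\[
\P\big(\text{(iii) fails},\ Z_n>0\big)
\le\P(\varkappa(F,a)>e^y)\sum_{k=1}^n\P(Z_{k-1}>0)=o(1/n)\cdot O(\sqrt n).
\]
By Theorem \ref{T4}(1), this is $o(\P(Z_n>0))$.
\end{proof}

For Theorem \ref{T2} we also need to know that the population rarely lives
until $S$ reaches a high level.

\begin{lemma}\label{L6}
Let $\tau=\tau_n:=\min\{k:S_k>2\sigma\sqrt n\}$. Then
$\P(Z_\tau>0)\le4c/\sqrt n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L6}]
The walk $S$ oscillates, so $\tau$ is almost surely finite. By the strong
Markov property and Kolmogorov's inequality, the event
$\{\min_{0\le j\le n}(S_{\tau+j}-S_\tau)\ge-2\sigma\sqrt n\}$ is independent
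of $L_\tau$ and has probability at least $1/2$. On this event $S$ is positive
on $[\tau,\tau+n]$, so $L_\tau=L_{\tau+n}\le L_n$. As $\tau$ depends only on
$\xi$, \eqref{surv} and Theorem \ref{T4}(4) give
\[
\P(Z_\tau>0)\le\E e^{L_\tau}\le2\,\E e^{L_n}
=2\int_0^\infty e^{-x}\,\P(L_n\ge-x)\,\d x\le\frac{4c}{\sqrt n}.\qedhere
\]
\end{proof}

\section{Proof of Theorems}\label{sec4}

\subsection{Proof of Theorem \ref{T1}}

Integrate \eqref{upper} and \eqref{lower} over the environments in $H_n$, and
divide by $\P(Z_n>0)$. The resulting bounds are $O(n^{3/2}e^{-y})=o(1)$.
Together with Lemma \ref{L5}, this yields
\begin{equation}\label{location}
\P_n\big(H_n\text{ holds and }\ m_n-8\sqrt{ny}\le M_n\le m_n\big)
\longrightarrow1.
\end{equation}
The definition of $f_n$ makes sense in every environment. On $H_n$ we have
$f_n\ge0$, and $m_n=b_nA(f_n)$ by Lemma \ref{L2}(1). Since
$\sqrt{ny}=o(b_n)$, it follows that
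\[
M_n/b_n-A(f_n\vee0)\longrightarrow0\qquad\text{in $\P_n$-probability}.
\]
The limit in Theorem \ref{T4}(3) is continuous, so the linearly interpolated
walk converges in law in $C([0,1])$ to the same limit. It differs from $f_n$
by at most $y/(\sigma\sqrt n)\to0$. Hence $f_n\vee0\Longrightarrow W^+$ under
$\P_n$. The functional $A$ is continuous by Lemma \ref{L2}(2), so
$M_n/b_n\Longrightarrow A(W^+)$ under $\P_n$. Each $J_g$ is non-decreasing, so
$J_g\le W^+$ on $[0,1]$ if and only if $J_g\le\Lambda$ on $[0,1]$. Thus
$A(W^+)=A_\Lambda$, and the convergence is proved.

For non-degeneracy, observe that
\[
\sqrt{\Lambda_{1/2}}\le A_\Lambda\le\sqrt{2W_1^+}.
\]
The first inequality comes, as in \cite{FH}, from the choice
$g(r)=\sqrt{\Lambda_{1/2}}\max(2r-1,0)$, and the second from Cauchy--Schwarz.
The meander is positive on $(0,1]$, so $A_\Lambda>0$ almost surely. The
variable $W_1^+$ has density $xe^{-x^2/2}$ on $(0,\infty)$, so
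$\P(A_\Lambda<\epsilon)>0$ for every $\epsilon>0$. Hence $A_\Lambda$ is not
constant. \qed

\begin{remark}
Relation \eqref{location} is more precise than Theorem \ref{T1}. Given
survival, with probability tending to one, the environment determines $M_n$ to
within $8n^{\gamma}$, where $\gamma=\frac12+\frac1{4+2\delta}<\frac34$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}

Choose $\epsilon>0$ with $\P(A_\Lambda>\epsilon)>0$. Since $M\ge M_n$,
Theorems \ref{T1} and \ref{T4}(1) give
\begin{equation}\label{taillow}
\liminf_{n\to\infty}\sqrt n\,\P(M>\epsilon b_n)
\ge K\,\P(A_\Lambda>\epsilon)>0.
\end{equation}

For the other direction, take $\tau$ from Lemma \ref{L6}. If $Z_n=Z_\tau=0$,
then every particle belongs to a generation $k<n\wedge\tau$. For such $k$ we
have $S_k\le2\sigma\sqrt n$, so the first moment and the Gaussian tail bound
give
\[
P_\xi(M_k>3b_n)\le e^{S_k}e^{-9b_n^2/(2n)}\le e^{-5\sigma\sqrt n/2}.
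\]
By Theorem \ref{T4}(1) and Lemma \ref{L6},
\begin{equation}\label{tailup}
\P(M>3b_n)\le\P(Z_n>0)+\P(Z_\tau>0)+ne^{-5\sigma\sqrt n/2}=O(n^{-1/2}).
\end{equation}
Finally, $b_n^{2/3}=\sigma^{1/3}\sqrt n$ and $b_{n+1}/b_n\to1$. As $\P(M>x)$
is monotone in $x$, \eqref{taillow} and \eqref{tailup} prove
Theorem~\ref{T2}. \qed

\end{document}
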